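# Short proofs of total disconnectedness and percolation for super-tree random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkins and Sénizergues proved that the support of a $B$-ary super-tree random measure is totally disconnected when $d\ge 4/\beta-1$. They also proved that it percolates, for Poisson offspring and large $B$, up to and slightly beyond $\beta=2/d$ (under a hypothesis on site percolation when $d=2$). We give short proofs of both theorems at full strength. The first follows from one first-moment bound across a hyperplane. The second follows from one induction and a planar Peierls estimate, without the Chayes–Chayes, Falconer–Grimmett or Campanino–Russo theorems. For $d\ge3$ its only numerical input is $e^2>7$.

## 1. Introduction

### The model and the theorems

Fix integers $d\ge1$ and $B\ge2$. Take a Galton–Watson tree whose offspring variable $Z$ has mean $\mu>1$ and finite variance, and let $Z_n$ be the size of generation $n$.

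Give each particle $u$ a closed cube $Q_u$. The root gets $[0,1]^d$. Each child independently chooses, uniformly at random, one of the $B^d$ congruent subcubes of its parent's cube. Let $x_u$ be the corner of $Q_u$ with the smallest coordinates. The *$B$-ary classical super-tree random measure* $\nu$ [ADHP, PS] is the almost sure weak limit of

$$\nu_n=\mu^{-n}\sum_{|u|=n}\delta_{x_u},$$

where $|u|$ is the generation of $u$. Put

$$\beta=\frac{2\log B}{\log\mu},\qquad c=\mu B^{-d}=B^{2/\beta-d}.$$

Thus $c$ is the mean number of children that a particle places in a given subcube.

A set is *totally disconnected* if it has no connected subset with more than one point. A subset of $[0,1]^d$ *percolates* if it has a connected subset meeting both $\{x_1=0\}$ and $\{x_1=1\}$. Let $p_c$ be the critical probability of site percolation on $\mathbb Z^2$.

The two main results of Perkins and Sénizergues are the following.

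**Theorem 1** ([PS, Theorem 1.9]). *If $d\ge 4/\beta-1$, or equivalently $B^{d-1}c^2\le1$, then $\operatorname{supp}\nu$ is almost surely totally disconnected.*

**Theorem 2** ([PS, Theorem 1.5]). *Let $Z$ be Poisson and $d\ge2$. If $d=2$, assume $p_c<1-e^{-1}$. There is $B_0=B_0(d)$ such that for each $B\ge B_0$ there is $\varepsilon=\varepsilon(d,B)>0$ with the following property. If $0<\beta\le 2/d+\varepsilon$, then*

$$\mathbb P(\operatorname{supp}\nu\text{ percolates})>0,\qquad 
\mathbb P(\operatorname{supp}\nu\text{ is not totally disconnected}\mid\nu\ne0)=1 .$$

### Previous proofs

The only proofs I know are those of [PS].

For Theorem 1, [PS, Section 5] classifies pairs of touching cubes by the dimension of their common face. It constructs a supermartingale for each dimension, and removes the contacts by a descending induction along a sequence of random times. This takes five lemmas and a corollary.

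For Theorem 2, [PS, Section 7] couples the support with Mandelbrot's fractal percolation. It then quotes the large-$B$ limit of the fractal percolation threshold, due to Chayes and Chayes [CC] for $d=2$ and to Falconer and Grimmett [FG] in general. For $d\ge3$ it also quotes the theorem of Campanino and Russo [CR] that the site threshold of $\mathbb Z^3$ is below $1/2$.

The proof in [FG] has two parts (see also [BBCJM, Section 3.2]). One is a box estimate for supercritical percolation on a $d$-dimensional lattice. The other is a renormalization in which the cubes of all levels are ordered, and the goodness of a cube depends on its earlier neighbours.

### What is new

The contribution is the proofs, which contain three simplifications.

1. **All contacts across a hyperplane are counted together.** A bounded mean suffices to show that they die out. No classification of contacts, supermartingale or induction is needed.
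2. **The box estimate is reduced to the plane.** We use only a layer two cells thick along each two-dimensional face. At $c=1$ and $d\ge3$, a site of this layer is vacant with probability at most $e^{-2}<1/7$, so counting paths is enough. No result on percolation in three or more dimensions is used.
3. **The renormalization is an induction on a statement about a single cube** (Proposition 6). It applies directly to the particle system, in all dimensions $d\ge2$ at once.

Several ideas are borrowed. Counting touching pairs, the bound (2) below, Poisson thinning and the final zero–one argument appear in [PS]. Counting contacts along grid lines goes back to [CCD]. Keeping many contacts on every edge and revealing cubes one at a time come from [FG], and our Lemma 5 is a weak form of their Lemma 2. Our open runs play the role of the seeds in dynamic renormalization [GM].

### Classical facts used

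In $\mathbb Z^2$, a *path* takes nearest-neighbour steps, and a *$\ast$-path* may also take diagonal steps.

**(F1)** The limit of $\mu^{-n}Z_n$ exists almost surely, and is almost surely positive on survival [H, Chapter I, §8].

**(F2)** *Planar duality* [K, Chapter 2]. Declare each site of a square $\Lambda\subset\mathbb Z^2$ open or closed. Let $v_1,v_2,v_3,v_4$ be distinct sites in cyclic order on its boundary. Then $\Lambda$ contains an open path from the boundary arc $[v_1,v_2]$ to $[v_3,v_4]$, or a closed $\ast$-path from $[v_2,v_3]$ to $[v_4,v_1]$.

**(F3)** In site percolation on $\mathbb Z^2$ with parameter $r>p_c$, there are $C<\infty$ and $\lambda<1$ such that, for all $x,y$,

$$\mathbb P(x\text{ and }y\text{ are joined by a closed }\ast\text{-path})\le C\lambda^{\|x-y\|_\infty}.\tag{1}$$

Fact (F3) combines Russo's identity $p_c+p_c^\ast=1$ [R] with subcritical exponential decay [K, M]. We need it only for $d=2$, to make use of the hypothesis on $p_c$.

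## 2. The support

Define

$$A_n=\bigcup_{|u|=n}Q_u,\qquad K=\bigcap_{n\ge0}A_n .$$

The sets $A_n$ are compact and decreasing, so $K\neq\emptyset$ exactly when the tree survives.

**Lemma 3.** *Almost surely $\operatorname{supp}\nu=K$.*

*Proof.* For $n\ge m$ the measure $\nu_n$ is carried by the closed set $A_m$. Hence so is $\nu$, and $\operatorname{supp}\nu\subset K$.

Conversely, work on the almost sure event that (F1) holds for the descendants of every particle, and let $x\in K$. By König's lemma there is an infinite line of descent whose cubes all contain $x$. Each particle $u$ on this line has infinitely many descendants, so

$$\nu(Q_u)\ge\limsup_n\nu_n(Q_u)>0 .$$

These cubes shrink to $x$, so $x\in\operatorname{supp}\nu$. ∎

## 3. Proof of Theorem 1

Fix $m\ge1$ and a hyperplane $H=\{x_i=t\}$ with $t\in B^{-m}\mathbb Z$. Condition throughout on the first $m$ generations. From generation $m$ on, call a particle *left* or *right* according to the side of $H$ on which its cube lies. Children stay on their parent's side, so the left and right populations are independent.

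For $n\ge m$, call a left particle of generation $n$ *bad* if its cube meets the cube of a right particle of generation $n$. Let $M_n$ be the number of bad particles in generation $n$.

**The mean of $M_n$ is bounded.** At most $B^{(d-1)n}$ grid cubes of side $B^{-n}$ touch $H$ from the left, and each meets at most $3^{d-1}$ grid cubes on the right. Each grid cube belongs on average to at most $Z_mc^{n-m}$ particles of generation $n$. By independence of the two sides and $B^{d-1}c^2\le1$,

$$\mathbb E M_n\le 3^{d-1}B^{(d-1)n}\,(Z_mc^{n-m})^2\le 3^{d-1}Z_m^2c^{-2m}=:D .$$

**Bad particles die out.** A bad particle of generation $n+1$ touches $H$ and has a bad parent. Each child of a bad particle touches $H$ with probability $1/B$, independently of the others. With $a=\mathbb E[(1-1/B)^Z]>0$, this gives

$$\mathbb P(M_{n+1}=0\mid\text{generations up to }n)\ge a^{M_n}.\tag{2}$$

The events $\{M_n>0\}$ decrease. Let $s_n$ be their probabilities. By (2) and Markov's inequality, for every $k\ge1$,

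$$s_n-s_{n+1}\ge a^k\,\mathbb P(0<M_n\le k)\ge a^k\,(s_n-D/k).$$

The left side tends to $0$, so $\lim s_n\le D/k$ for every $k$. Hence almost surely $M_n=0$ for some $n$.

**Conclusion.** When $M_n=0$, the left and right cubes split $A_n$ into two disjoint compact sets. So almost surely no connected subset of $K$ has points strictly on both sides of $H$. There are countably many choices of $m$ and $H$, and any two distinct points are strictly separated by one of these hyperplanes. Therefore $K$ is almost surely totally disconnected. ∎

## 4. Proof of Theorem 2

### 4.1. Constants and a planar estimate

Put $r_0=p_c$ if $d=2$, and $r_0=6/7$ if $d\ge3$. Then (1) holds for every $r>r_0$. For $d=2$ this is (F3). For $d\ge3$, there are at most $8\cdot7^{k-1}$ self-avoiding $\ast$-paths with $k$ steps from a given site. Each is closed with probability $(1-r)^{k+1}$, so (1) holds with $\lambda=7(1-r)<1$.

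We have $1-\exp(-2^{d-2})>r_0$. For $d=2$ this is the hypothesis, and for $d\ge3$ it follows from $e^2>7$. By continuity we can fix $c_0,\delta\in(0,1)$, depending only on $d$, such that

$$q:=(1-e^{-c_0})(1-\delta)\qquad\text{satisfies}\qquad r:=1-(1-q)^{2^{d-2}}>r_0 .\tag{3}$$

**Lemma 4.** *There are numbers $\eta_N\to0$ with the following property. In site percolation with parameter $r$ on a square of any size, two given disjoint boundary arcs, each of at least $N$ steps, are joined by an open path with probability at least $1-\eta_N$.*

*Proof.* Suppose they are not joined. By (F2), a closed $\ast$-path joins two boundary sites $x,y$ which divide the boundary into two arcs, each containing one of the given arcs.

The shorter of these two arcs has $\ell\ge N$ steps. Whether $x,y$ lie on the same side, on adjacent sides or on opposite sides of the square, $\|x-y\|_\infty\ge\ell/2$. For each $\ell$, at most $2\ell$ arcs of $\ell$ steps contain one of the given arcs. By (1), we may take $\eta_N=\sum_{\ell\ge N}2\ell\, C\lambda^{\ell/2}$. ∎

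### 4.2. Percolation in one cube

An *edge* of a cube always means a one-dimensional face. Divide $[0,1]^d$ into $B^d$ congruent *cells*, indexed by $\{1,\dots,B\}^d$. Two cells are *adjacent* if they share an edge. Equivalently, their indices differ by at most one in every coordinate and agree in at least one coordinate. A *run* is a set of consecutive cells along an edge of $[0,1]^d$.

**Lemma 5.** *Let the cells be open independently with probability $q$. There are integers $L\le B_0$, depending only on $d$, such that the following holds for every $B\ge B_0$ and every run $I$ of $L$ cells. With probability at least $1-\delta$, some open cluster meets $I$ and contains a run of $L$ cells along each edge of $[0,1]^d$.*

*Proof.* Let $h$ be one more than the number of edges of $[0,1]^d$. Choose, in this order:

- $N\ge1$ such that $h^2\eta_N\le\delta/2$;
- $L\ge N+5$ such that $L$ tosses of a $q$-coin contain $N+5$ consecutive heads with probability at least $1-\delta/(2h)$;
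- $B_0\ge L$ such that $B_0$ tosses contain $L$ consecutive heads with probability at least $1-\delta/(2h)$.

Reveal the cells along the edges of $[0,1]^d$. With probability at least $1-\delta/2$ we can select $h$ entirely open runs: one of $N+5$ cells inside $I$, and one of $L$ cells along each edge. Condition on such an outcome.

Consider two selected runs on distinct edges with a common endpoint. We claim that they lie in the same open cluster with conditional probability at least $1-\eta_N$. By symmetry, assume that their cells have the forms $(i,1,1,\dots,1)$ and $(1,j,1,\dots,1)$.

Call a site $z$ of the square $\Lambda=\{2,\dots,B-1\}^2$ open if the *stack* $\{z\}\times\{1,2\}^{d-2}$ contains an open cell. (For $d=2$ a stack is a single cell.) The stacks are disjoint and contain no revealed cell. So this is site percolation on $\Lambda$ with the parameter $r$ of (3).

Any two cells in stacks over neighbouring sites are adjacent. Likewise, $(i,1,1,\dots,1)$ is adjacent to every cell of the stack over $(i,2)$, and $(1,j,1,\dots,1)$ to every cell of the stack over $(2,j)$.

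Discard two cells at each end of both runs. The remaining sites $(i,2)$ and $(2,j)$ form two disjoint boundary arcs of $\Lambda$, each of at least $N$ steps. An open path between these arcs gives a chain of adjacent open cells between the runs. Lemma 4 now proves the claim.

There are at most $h^2$ such pairs of runs, so all of them are joined with conditional probability at least $1-\delta/2$. The edges of a cube form a connected graph, so all $h$ runs then lie in one open cluster. ∎

### 4.3. The induction

From now on let $B\ge B_0$, and let $Z$ be Poisson with $c\ge c_0$.

A chain of occupied cubes may break in later generations, because the descendants of neighbouring cubes need not touch. We therefore keep track of Cantor-like subsets of edges, through which a connection can pass from one cube to the next.

A *$0$-port* on a line segment is the segment itself. To form an *$(n+1)$-port*, divide the segment into $B$ equal parts, choose $L$ consecutive parts, and take the union of one $n$-port on each of them. A segment carries finitely many $n$-ports, all nonempty.

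Let $S$ be an $n$-port on an edge of a cube $Q$. A set $A\subset Q$ *relays* $S$ if every edge of $Q$ carries an $n$-port all of whose points are joined to $S$ by continuous paths in $A$.

**Proposition 6.** *For every $n\ge0$ and every deterministic $n$-port $S$ on an edge of $[0,1]^d$,*

$$\mathbb P(A_n\text{ relays }S)\ge1-\delta .$$

*Proof.* The case $n=0$ holds because $A_0=[0,1]^d$. Assume the statement for $n$, and let $S$ be an $(n+1)$-port on an edge of $[0,1]^d$. By definition, $S$ is a union of $n$-ports, one on an edge of each cell of a run $I$ of $L$ cells.

For a cell $Q$, let $A^Q\subset A_{n+1}$ be the union of the generation-$(n+1)$ cubes descended from the first child of the root that chose $Q$. If there is no such child, put $A^Q=\emptyset$. By Poisson thinning the sets $A^Q$ are independent. The child exists with probability $1-e^{-c}$, and in that case $A^Q$ is distributed as a scaled copy of $A_n$. So for each deterministic $n$-port $S'$ on an edge of $Q$,

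$$\pi(Q,S'):=\mathbb P(A^Q\text{ relays }S')\ge(1-e^{-c})(1-\delta)\ge q .$$

We now label the cells open or closed, making all choices by a fixed rule. At the start, the $n$-ports that make up $S$ are *available*. While some unlabelled cell $Q$ has an available port $S'$ on one of its edges, *test* $Q$ as follows.

> Reveal $A^Q$, and toss an independent coin with success probability $q/\pi(Q,S')$. If $A^Q$ relays $S'$ and the coin succeeds, label $Q$ open. In that case, on each edge of $Q$ choose an $n$-port all of whose points are joined to $S'$ in $A^Q$. Call these ports the *outputs* of $Q$ and make them available. Otherwise label $Q$ closed.

When no more tests are possible, label the remaining cells with independent $q$-coins.

Each cell is tested at most once, and its port $S'$ is chosen before $A^Q$ is revealed. Each new label is therefore open with conditional probability exactly $q$, given everything revealed earlier. Consequently the labels are independent, each open with probability $q$. By Lemma 5, with probability at least $1-\delta$ some open cluster meets $I$ and contains a run of $L$ cells along each edge of $[0,1]^d$.

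Every cell of $I$ is tested. So is every neighbour of a tested open cell, since their shared edge carries an output. Hence all cells of this cluster were tested and have outputs.

By induction on the order of the tests, every point of every output is joined to $S$ by a path in $A_{n+1}$. On each edge of $[0,1]^d$, the outputs of the $L$ consecutive cells that lie on this edge together form an $(n+1)$-port. Thus $A_{n+1}$ relays $S$. ∎

### 4.4. Conclusion

Apply Proposition 6 to a port on an edge in the face $\{x_1=0\}$. The face $\{x_1=1\}$ also contains an edge, so $A_n$ percolates with probability at least $1-\delta$. These events decrease, so with probability at least $1-\delta$ all the $A_n$ percolate.

Each $A_n$ has finitely many components. On the last event, König's lemma therefore gives a nested sequence of components of the $A_n$, each meeting both faces. A decreasing intersection of compact connected sets is connected, and by compactness this one meets both faces. Hence

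$$\mathbb P(K\text{ percolates})\ge1-\delta>0 .$$

Given the first $n$ generations, the particles of generation $n$ generate $Z_n$ independent scaled copies of $K$, all contained in $K$. If $K$ is totally disconnected, none of these copies crosses its cube. Therefore

$$\mathbb P(K\text{ is nonempty and totally disconnected})\le\mathbb E\big[\delta^{Z_n}\mathbf 1_{\{Z_n>0\}}\big].$$

The right side tends to $0$, since $Z_n\to\infty$ on survival by (F1). By Lemma 3, both conclusions of Theorem 2 hold whenever $B\ge B_0$ and $c\ge c_0$.

Finally, enlarge $B_0$ so that $c_0B_0^d>1$. Since $c=B^{2/\beta-d}$, the condition $c\ge c_0$ is equivalent to $\beta\le2/d+\varepsilon$, where

$$\varepsilon=\frac{2}{d+\log_Bc_0}-\frac2d .$$

This is positive because $c_0<1$. ∎

**Remark.** If (F3) is used in every dimension, the same proof works for any $c_0$ with $1-\exp(-2^{d-2}c_0)>p_c$. Since $p_c<0.68$ [W], this includes the value $c_0=\log2$ used in [PS] for $d\ge3$. For $d\ge3$ we do not recover the sharp fractal percolation constant of [FG], which appears in the intermediate result [PS, Theorem 7.9]. Theorem 2 does not need it.
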